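\documentclass[aps,prd,preprint,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{slashed}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{The electron self-energy with a minimal length scale: finiteness at all orders and beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A minimal length is expected to make the electron self-energy finite. In the quantum electrodynamics of Silva, Abreu and Neves this was tested at one loop, after discarding the nonlocal vertices required by gauge invariance. Here all the vertices are kept. Individual diagrams then diverge exponentially already at two loops, but we prove that these divergences cancel. Every Euclidean correlation function is finite at every order, with no infrared regulator and with a single counterterm, the one-loop charge renormalization. In the quenched model we construct the electron propagator in infinite volume for every value of the coupling, and we prove that the perturbative series is asymptotic to it. The complete one-loop self-energy is also obtained. It gives the gauge independent mass shift $\delta m/m=(3\alpha/4\pi)\,[-\ln(3\ell^2m^2)-\gamma_E+O(m\ell)]$.
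\end{abstract}

\maketitle

\section{Introduction}

Arguments from string theory and quantum gravity point to a shortest resolvable distance \cite{ACV,Garay}. The hope that such a length removes the ultraviolet divergences of field theory is much older, and goes back to Heisenberg \cite{Heisenberg} and Snyder \cite{Snyder}. In quantum electrodynamics (QED), its first test is the electron self-energy.

Silva, Abreu and Neves \cite{SAN} introduced a length $\ell$ through the replacement $\partial_\mu\to e^{\ell^2\Box}\partial_\mu$. Gauge invariance then led them to the fermion Lagrangian
\be
{\cal L}=\bar\psi\left(i\gamma^\mu e^{\ell^2D_\nu D^\nu}D_\mu-m\right)\psi\;, \label{original}
\ee
which contains vertices with any number of photons. Keeping only the ordinary vertex, they found that the one-loop self-energy of a massless electron in the Feynman gauge has no ultraviolet divergence. The discarded vertices, however, grow exponentially with the momenta, so that this calculation does not decide whether the model is finite.

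The same difficulty runs through nonlocal gauge theory, and it has usually been avoided by changing the model. Efimov placed the form factor only on the photon propagator \cite{Efimov,EIM}. Evens, Moffat, Kleppe and Woodard deformed the gauge transformations \cite{EMKW}. Power counting theorems are available for form factors which are asymptotically polynomial \cite{Tomboulis,MPR}. For Gaussian form factors, the higher-loop arguments that we know are heuristic \cite{TBM,Shapiro}. The calculations in Abelian models with covariant exponentials \cite{BO,AOV,NPPS,Neves} stop at one loop, where exponential divergences can already occur \cite{Neves}.

The closest all-order result is due to Bakr \cite{Bakr}. He gives up the Lagrangian and postulates the open fermion lines and the closed loops as heat kernel integrals with a minimal proper time. He obtains finiteness at each order with a fixed infrared prescription, and a nonperturbative definition which leaves the infinite volume limit aside. His open lines and loops are not the inverse and the determinant of one operator, so his results do not apply to (\ref{original}).

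In this paper we treat (\ref{original}) with all its vertices. We prove that the self-energy is finite at every order once the charge is renormalized at one loop, although single diagrams diverge. To our knowledge, this is the first all-order proof for a Lagrangian in which a Gaussian of the covariant Laplacian acts on the electron. Without closed loops we go beyond perturbation theory, and construct the propagator on the whole of $\mathbb{R}^4$ at any coupling.

The paper is organized as follows. Section II presents the model, a divergent diagram and the identity behind the cancellations. Section III contains the complete one-loop self-energy. The closed loops are estimated in section IV, and finiteness at all orders is proved in section V. The nonperturbative construction is given in section VI, and the conclusions in section VII.

\section{The model and its gauge vertices}

We work in Euclidean space, with Hermitian Dirac matrices and
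\[
D_\mu=\partial_\mu+ieA_\mu\;,\qquad H=-D_\mu D_\mu\geq0\;,\qquad \alpha=\frac{e^2}{4\pi}\;,\qquad \int_k=\int\frac{d^4k}{(2\pi)^4}\;.
\]
With $F_{\mu\nu}$ the ordinary field strength, the Lagrangian is
\be
{\cal L}=\frac14F_{\mu\nu}e^{-a\partial^2}F_{\mu\nu}+\frac1{2\xi}(\partial\cdot A)\,e^{-a\partial^2}(\partial\cdot A)+\bar\psi K\psi\;,\qquad K=e^{bH}\slashed D+m\;. \label{model}
\ee
The model of \cite{SAN} has $a=2\ell^2$ and $b=\ell^2$. We allow $a$ and $b$ to be any positive multiples of $\ell^2$, and we take $\xi\geq0$ and $m>0$ unless otherwise stated. The photon propagator and the free fermion operator are
\be
\Delta_{\mu\nu}(k)=\frac{e^{-ak^2}}{k^2}\left[\delta_{\mu\nu}+(\xi-1)\frac{k_\mu k_\nu}{k^2}\right],\qquad K_0(p)=i\slashed p\,e^{bp^2}+m\;.
\ee
The self-energy is defined from the full electron propagator by $S^{-1}=K_0+\Sigma$.

To obtain the vertices we write $H=P^2+W$, where $P=-i\partial$ and $W=e(P\cdot A+A\cdot P)+e^2A^2$, and use the Duhamel expansion
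\be
e^{\pm bH}=\sum_{r\geq0}(\pm1)^r\int_{t_i\geq0,\;t_0+\dots+t_r=b}d^rt\;\,e^{\pm t_0P^2}\,W\,e^{\pm t_1P^2}\cdots W\,e^{\pm t_rP^2}\;. \label{duhamel}
\ee
For an operator $O$ which is a power series in $A$, let $O^{(n)}(p;k_1,\dots,k_n)$ be its $n$-photon vertex, with incoming fermion momentum $p$. The vertices of a product are finite sums of products of vertices. Hence an algebraic identity between operators holds between Feynman integrands, before any loop integration.

Let us first show that the model cannot be treated diagram by diagram. Take $a=2b$ and $p\neq0$, and cut off each photon momentum at $|k|=Q$. Consider the two-loop contribution to $\Sigma$ which consists of one four-photon vertex with its photons contracted in pairs. It is a quadratic polynomial in $\xi$. The coefficient of $\xi^2$ involves only pure gauge fields, for which $K[\partial\lambda]=e^{-ie\lambda}K_0e^{ie\lambda}$, as in the Landau-Khalatnikov transformation \cite{LK}. This coefficient is therefore
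\be
\frac{e^4}{8}\int_{k_1}\int_{k_2}w(k_1)\,w(k_2)\;\delta_{k_1}\delta_{k_2}K_0(p)\;,\qquad w(k)=\frac{e^{-ak^2}}{k^4}\;, \label{daisy}
\ee
where $\delta_kK_0(p)=K_0(p+k)+K_0(p-k)-2K_0(p)$.

Since $a>b$, the regions $|k_1|\leq1$ and $|k_2|\leq1$ converge as $Q\to\infty$. Outside them, so do the terms in which $K_0$ depends on at most one $k_i$. In the remaining terms we take the trace with $-i\slashed p$ and symmetrize in $z=k_1+k_2$. Up to a positive factor, the integrand becomes
\be
\frac{e^{-b(k_1-k_2)^2}}{k_1^4\,k_2^4}\left[p^2\cosh(2b\,p\cdot z)+p\cdot z\,\sinh(2b\,p\cdot z)\right].
\ee
It is positive and grows exponentially along $k_1=k_2$. So (\ref{daisy}) diverges, and the diagram can have a limit for at most two values of $\xi$.

The cancellations are exposed by a factorization. We define
\be
U=e^{-bH}\;,\qquad M=\slashed D+mU\;.
\ee
Then $K=U^{-1}M$, and
\be
K^{-1}=M^{-1}U\;. \label{factor}
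\ee
The right side contains only decaying exponentials. It describes ordinary QED with a mass term that fades at high momenta, and with one heat kernel at the end of each open line. The free propagator of $M$ is
\be
G(q)=\left(i\slashed q+me^{-bq^2}\right)^{-1},\qquad |\partial^\beta G(q)|\leq C\langle q\rangle^{-1-|\beta|}\;, \label{G}
\ee
where $\langle q\rangle=(1+q^2)^{1/2}$. The bound holds because $q^2+m^2e^{-2bq^2}$ never vanishes for real $q$. In the estimates we use units with $\ell=1$. The constants $C$ and $N$ may depend on the parameters and on the order, but never on momenta or cutoffs.

Put $\kappa=1+\sum_i|k_i|$. Every intermediate momentum in (\ref{duhamel}) has modulus at least $|p|-\kappa$, and the $t_i$ add up to $b$. Thus $U^{(n)}$ and each of its derivatives is bounded by $C(|p|+\kappa)^N\exp[-b(|p|-\kappa)_+^2]$. Separating the cases $|p|\leq2\kappa$ and $|p|>2\kappa$, we find for every $j$ and every derivative $\partial^\beta$ in $p$ and $k$
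\be
|\partial^\beta U^{(n)}(p;k)|\leq C\kappa^N\langle p\rangle^{-j}\;. \label{Ubound}
\ee
Each term of $(M^{-1}U)^{(n)}$ is a product of propagators (\ref{G}), Dirac matrices and vertices of $U$, and its last factor is a vertex of $U$ at momentum $p$. Therefore
\be
\left|\partial^\beta(K^{-1})^{(n)}(p;k)\right|\leq C\kappa^N\langle p\rangle^{-j}\;. \label{open}
\ee
The sum of all the ways of attaching $n$ photons to an open line grows only polynomially with the photon momenta.

\section{The electron self-energy at one loop}

Let $q=p+k$, $r=p+q$ and $f=e^{-bp^2}$, and define
\be
f_1=\int_0^bdt\;e^{-(b-t)p^2-tq^2}\;,\qquad f_2=\int_0^bdt\,(b-t)\,e^{-(b-t)p^2-tq^2}\;.
\ee
By (\ref{duhamel}), the one-photon vertices of $U$ and $M$ are $-ef_1r_\mu$ and $eV_\mu$, and the contracted two-photon term of $U$ is $e^2\int_k\Delta_{\mu\nu}T_{\mu\nu}$, where
\be
V_\mu=i\gamma_\mu-mf_1r_\mu\;,\qquad T_{\mu\nu}=f_2\,r_\mu r_\nu-bf\,\delta_{\mu\nu}\;.
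\ee
Averaging (\ref{factor}) over the photon field gives $S=(G^{-1}+e^2\sigma)^{-1}(f+e^2\rho)+O(e^4)$, with
\begin{align}
\sigma(p)&=\int_k\Delta_{\mu\nu}(k)\left[mT_{\mu\nu}-V_\mu G(q)V_\nu\right], \label{sigma}\\
\rho(p)&=\int_k\Delta_{\mu\nu}(k)\left[T_{\mu\nu}+f_1V_\mu G(q)\,r_\nu\right]. \label{rho}
\end{align}
The complete one-loop self-energy, for any mass, momentum and gauge, is then
\be
\Sigma(p)=e^2\left[f^{-1}\sigma(p)-f^{-2}\rho(p)\,G(p)^{-1}\right]. \label{oneloop}
\ee

To compare with \cite{SAN}, take $m=0$, $\xi=1$ and $p^2\to0$. As in that paper, write $e^{-ak^2}/k^2=\int_a^\infty ds\,e^{-sk^2}$ and cut the integral off at $s=1/\lambda_0^2$, with $\lambda_0$ small. With a second Schwinger parameter $t$ for $1/q^2$, we have
\be
\sigma=\frac{2i\slashed p}{16\pi^2}\int_a^{1/\lambda_0^2}ds\int_0^\infty\frac{s\,dt}{(s+t)^3}=\frac{i\slashed p}{16\pi^2}\ln\frac1{a\lambda_0^2}\;. \label{sigma0}
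\ee
At $p=0$ one has $k^2f_2=b-f_1$. The contracted bracket in (\ref{rho}) is then $-3b$, and $\rho=-3b/(16\pi^2a)$. For $a=2\ell^2$ and $b=\ell^2$ we obtain
\be
\Sigma=\frac{\alpha}{4\pi}\,i\slashed p\left[\ln\frac1{2\ell^2\lambda_0^2}+\frac32\right].
\ee
Keeping only the ordinary vertex amounts to dropping $\rho$ and starting the $t$ integral in (\ref{sigma0}) at $b$. The bracket becomes $-\ln(3\ell^2\lambda_0^2)-1/3$, which is the result of \cite{SAN} up to the overall sign convention. The discarded vertices thus contribute $11/6+\ln(3/2)$, which does not vanish as $\ell\to0$.

We now compute the pole mass for $m\ell\ll1$. The free pole is at $m_*$, the smallest positive solution of $m_*=me^{bm_*^2}$. We continue to $p=(\vec0,i\omega)$ with $0<\omega\leq m_*$, keep $k$ real, and restrict to the eigenspace $i\slashed p=-\omega$. In terms of
\[
\zeta=q^2+m_*^2=k^2+2i\omega k_4+\delta\;,\qquad \delta=m_*^2-\omega^2\;,
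\]
the propagator is
\be
G(q)=\frac{-i\slashed q+m_*e^{-b\zeta}}{\zeta+m_*^2(e^{-2b\zeta}-1)}\;.
\ee
Since ${\rm Re}\,\zeta\geq0$, we have $|e^{-2b\zeta}-1|\leq2b|\zeta|$, and the denominator is $\zeta\,[1+O(bm_*^2)]$ uniformly in $k$. No pole is crossed in the continuation. The integrals (\ref{sigma}) and (\ref{rho}) converge absolutely at $\omega=m_*$, and the pole moves by $\delta m=e^2\sigma/(1-2bm_*^2)$.

The gauge covariance of $M$ gives
\begin{align}
\frac{\partial\sigma}{\partial\xi}&=-G(p)^{-1}\int_kw(k)\left[G(q)-G(p)\right]G(p)^{-1}\nonumber\\
&=G(p)^{-1}\int_kw(k)\,G(q)\left[G(q)^{-1}-G(p)^{-1}\right].
\end{align}
In the last expression the first factor is $O(\delta)$. The integral is $O(\delta^{-1/2})$, because $|\zeta|\geq k^2+\delta$ and the bracket is $O(|k|)$. Hence $\delta m$ is independent of $\xi$, and we may set $\xi=1$.

On shell, put $h=(1-e^{-b\zeta})/\zeta$, so that $|h|\leq b$, $mf_1=m_*h$ and $mf_2\zeta=m_*(b-h)$. Both $r^2$ and $r\cdot q$ equal $\zeta+O(m_*|k|+m_*^2)$. Up to terms whose integrals are $O(m^2\ell)$, the four parts of the contracted bracket in (\ref{sigma}) are
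\begin{align}
mT_{\mu\mu}&\simeq-m_*(3b+h)\;,&\gamma_\mu G\gamma_\mu&\simeq\frac{2i\slashed q+4m_*}{\zeta}-4m_*h\;,\nonumber\\
im_*h\,\{\slashed r,G\}&\simeq2m_*h\;,&-m_*^2h^2r^2G&\simeq0\;.
\end{align}
Their sum is $(2i\slashed q+4m_*)/\zeta-3m_*(b+h)$. To the same accuracy we may put $\zeta=k^2$ in $h$, and
\be
\int_k\frac{e^{-ak^2}}{k^2}\,(b+h)=\frac1{16\pi^2}\left[\frac ba+\ln\left(1+\frac ba\right)\right].
\ee
For the other term we use the two Schwinger parameters again, with $x=s/(s+t)$. If $E_1$ is the exponential integral,
\begin{align}
\int_k\frac{e^{-ak^2}}{k^2}\,\frac{2i\slashed q+4m_*}{\zeta}&=\frac{m_*}{16\pi^2}\int_0^1dx\,(4-2x)\,E_1\!\left(\frac{am_*^2(1-x)^2}{x}\right)\nonumber\\
&=\frac{3m_*}{16\pi^2}\left[\ln\frac1{am_*^2}-\gamma_E+\frac12+O(m\ell)\right].
\end{align}
Collecting the terms, the one-loop mass shift in every covariant gauge is
\be
\frac{\delta m}{m}=\frac{3\alpha}{4\pi}\left[\ln\frac1{(a+b)m^2}-\gamma_E+\frac12-\frac ba+O(m\ell)\right]. \label{mass}
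\ee
For the model of \cite{SAN} the bracket reduces to $-\ln(3\ell^2m^2)-\gamma_E+O(m\ell)$.

\section{The closed fermion loops in the presence of a minimal length}

Closed loops enter $\Sigma$ from two loops on. The form factor does not damp them, so they need a gauge invariant regularization. We introduce Pauli-Villars fields \cite{PV} which carry the same form factor as the electron:
\be
K_i=U^{-1}M_i\;,\qquad (M_1,M_2,M_3)=\left(M,\;\slashed D+\Lambda,\;\slashed D+\sqrt2\,\Lambda\right),\qquad (c_1,c_2,c_3)=(1,-2,1)\;,
\ee
where $\Lambda\geq m$. The loop functional $L=-\sum_ic_i\ln\det K_i$ is defined through its variation, with the covariant damping of \cite{Fujikawa}:
\be
\delta L=-\lim_{\epsilon\to0}\sum_ic_i\,\Tr\left[\delta K_i\,K_i^{-1}e^{-\epsilon H}\right]. \label{current}
\ee

At fixed photon momenta the vertices of $\delta K_iK_i^{-1}$ grow at most like $e^{C|q|}$ in the loop momentum $q$, since each term contains $U^{-1}$ once and $U$ at least once. So the traces converge absolutely and are cyclic. Now
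\be
\delta K_i\,K_i^{-1}=\delta(U^{-1})\,U+U^{-1}\,\delta M_i\,M_i^{-1}\,U\;.
\ee
The first term drops out because $\sum_ic_i=0$. In the second, $U$ commutes with $e^{-\epsilon H}$ and cancels against $U^{-1}$.

By (\ref{Ubound}), the field $M_1$ is massless at large $q$, up to rapidly decreasing terms. Odd powers of $\Lambda$ vanish in the Dirac trace, and the powers $\Lambda^0$ and $\Lambda^2$ cancel in the sum over $i$. The $n$-photon part of $\sum_ic_i\,{\rm tr}\,\delta M_iM_i^{-1}$, with $\delta A$ counted among the photons, is therefore $O(|q|^{-n-4})$. By (\ref{duhamel}), the vertices of $e^{-\epsilon H}$ with at least one photon are $O(\sqrt\epsilon)$ uniformly in $q$. Dominated convergence then gives
\be
L=-\sum_ic_i\,\Tr\ln M_i\;, \label{L}
\ee
with absolutely convergent loop integrals.

Let $L^{(n)}(k_1,\dots,k_{n-1})$ be the $n$-photon amplitude of (\ref{L}), with $k_n=-k_1-\dots-k_{n-1}$. It is smooth and symmetric in the photons. Invariance under the rotation $x\to-x$ gives
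\be
L^{(n)}(-k)=(-1)^nL^{(n)}(k)\;, \label{parity}
\ee
and in particular $L^{(1)}=0$. The right side of (\ref{current}) is unchanged by a gauge transformation of $A$ at fixed $\delta A$. Together with the symmetry, this shows that $L^{(n)}$ is transverse in each photon. Differentiating $k_{i\mu}L^{(n)}_{\dots\mu\dots}=0$ at $k_i=0$, we see that $L^{(n)}$ vanishes whenever one of $k_1,\dots,k_{n-1}$ does.

Next we estimate the derivatives $\partial_k^\beta L^{(n)}$ with $n+|\beta|\geq5$, for which each field converges separately. In the electron loop, the terms with a vertex of $U$ are controlled by (\ref{Ubound}). The other terms have $n$ propagators, and we use (\ref{G}) with $\langle q+k\rangle^{-1}\leq C\langle k\rangle\langle q\rangle^{-1}$. In both cases the differentiated integrand is at most $C\kappa^N\langle q\rangle^{-5}$. For a regulator loop, H\"older's inequality gives the bound
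\[
C\int_q(q^2+\Lambda^2)^{-(n+|\beta|)/2}=O(\Lambda^{4-n-|\beta|})
\]
uniformly in $k$. Hence these derivatives converge as $\Lambda\to\infty$, and
\be
|\partial_k^\beta L^{(n)}|\leq C\kappa^N\;,\qquad n+|\beta|\geq5\;. \label{deriv}
\ee

For $n\geq3$ this determines the whole amplitude. The vanishing at $k_i=0$ allows us to write
\be
L^{(n)}(k)=\int_{[0,1]^{n-1}}dt\;\,k_{1\nu_1}\cdots k_{n-1,\nu_{n-1}}\,
\frac{\partial^{\,n-1}L^{(n)}}{\partial k_{1\nu_1}\cdots\partial k_{n-1,\nu_{n-1}}}(t_1k_1,\dots,t_{n-1}k_{n-1})\;.
\ee
By (\ref{parity}), the derivatives of order $n-1$ vanish at the origin. One more integration expresses them through derivatives of order $n$, to which (\ref{deriv}) applies, and supplies a factor $\max_{i<n}|k_i|$. Labelling the photons so that $k_n$ is the largest, we conclude that $L^{(n)}$ converges as $\Lambda\to\infty$ and
\be
|L^{(n)}|\leq C\kappa^N\,|k_1||k_2|\cdots|k_n|\;. \label{closed}
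\ee

For $n=2$, transversality and rotation invariance make the second order Taylor polynomial equal to $\Pi_\Lambda(k^2\delta_{\mu\nu}-k_\mu k_\nu)$. Replacing $M$ by $\slashed D+m$ changes the twice differentiated integrand by a term $O(|q|^{-5})$ independent of $\Lambda$. So $\Pi_\Lambda$ diverges as in ordinary QED,
\be
\Pi_\Lambda=\frac{\alpha}{3\pi}\ln\frac{\Lambda^2}{m^2}+O(1)\;.
\ee
The minimal length does not remove this divergence, just as higher covariant derivatives leave one-loop divergences untouched \cite{Slavnov}. We add the counterterm
\be
{\cal L}_{ct}=-\frac14\,\Pi_\Lambda\,F_{\mu\nu}F_{\mu\nu} \label{ct}
\ee
and include it in $L^{(2)}$. What remains is a Taylor remainder given by third derivatives. By (\ref{deriv}) it converges as $\Lambda\to\infty$, and it obeys (\ref{closed}) as well.

\section{The electron self-energy at all orders}

After the fermions are integrated out, a correlation function is a Gaussian average over $A$, with weight $e^{-L}$, of a product of kernels $K^{-1}(x,y)$ and fields $A(z)$. We keep the cutoff $|k|\leq Q$ on the photon lines, which preserves gauge invariance. At a given order, we group together the diagrams which differ only in the way the photons are attached along each fermion line. This leaves finitely many graphs, whose vertices are the complete open lines, the complete loops $L^{(n)}$ and the external fields.

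Vacuum graphs cancel in the normalization. Tadpole subgraphs vanish by rotation invariance and are omitted as usual.

We integrate (\ref{open}) over $p$ with $j$ large. At fixed end points, an open line and all its derivatives in $x$ and $y$ are then bounded by $C\kappa^N$. Each closed loop obeys (\ref{closed}), and $|\Delta_{\mu\nu}|\leq Ce^{-ak^2}/k^2$. The integrand of a graph is thus bounded by
\be
C\prod_{l}\langle k_l\rangle^N\,e^{-ak_l^2}\,|k_l|^{-s_l}\;, \label{dom}
\ee
where $l$ runs over the photon lines and $s_l\in\{0,1,2\}$ is the number of ends of $l$ which are not on a closed loop. The bound is independent of $Q$ and $\Lambda$. The only constraints on the $k_l$ are momentum conservation at the closed loops.

We now show that (\ref{dom}) is integrable. A line with $s_l=2$ has an unconstrained momentum, and its factor is integrable in four dimensions. The other lines belong to connected clusters of closed loops, and the integral factorizes over these clusters. A cluster is attached to the rest of the graph by $r\geq2$ lines with $s_l=1$, whose momenta satisfy $k_1+\dots+k_r=0$.

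Choose a spanning tree of the cluster. The integration variables are $k_1,\dots,k_{r-1}$ and the momenta of the internal lines outside the tree. The tree lines have $s_l=0$, so their factors are bounded. The only singular factor with a dependent momentum is $|k_r|^{-1}$, and we use
\be
\frac1{|k_1||k_r|}\leq\frac12\left(\frac1{k_1^2}+\frac1{k_r^2}\right).
\ee
The integral over $k_1$, with its Gaussian weight, is then bounded uniformly in the other variables. Each remaining variable has its own Gaussian and a singularity no worse than $|k|^{-1}$. So (\ref{dom}) is integrable.

Dominated convergence now allows us to take $Q\to\infty$ and $\Lambda\to\infty$, together or in either order. For the propagator in momentum space we use (\ref{open}) without integrating over $p$. The bound (\ref{dom}) then acquires a factor $\langle p\rangle^{-j}$, and it also holds for all the derivatives in $p$. Finally, each order of $\Sigma=S^{-1}-K_0$ is a polynomial in $K_0$ and finitely many orders of $S$. We have proved the following result.

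\medskip
\noindent\emph{Let $a,b,m>0$ and $\xi\geq0$. Regularize the closed loops by (\ref{current}) and add the single counterterm (\ref{ct}). At every order in $e$, each Euclidean correlation function of the model (\ref{model}) has a finite limit when the cutoffs are removed, with no infrared regulator. The limit is smooth in the positions, also at coincident points. Each order of $S(p)$ is a Schwartz function, and each order of $\Sigma(p)$ is finite and smooth at every Euclidean momentum.}
\medskip

In particular, the divergence of (\ref{daisy}) cancels against other two-loop diagrams. The electron mass, the electron field and the vertex need no infinite renormalization, and (\ref{ct}) receives no correction from higher loops.

\section{The quenched model at arbitrary coupling}

We now omit the closed loops and ask whether the average of $K^{-1}$ exists without an expansion in $e$. The photon is a stationary Gaussian field with covariance $\Delta_{\mu\nu}$. It is almost surely smooth, because all the moments of $\Delta_{\mu\nu}(k)$ are finite. In ordinary QED one would use $\|(\slashed D+m)^{-1}\|\leq1/m$. That bound is not available for $M$, whose mass term fades in strong fields, and in infinite volume the field is unbounded. We shall show that strong fields are too rare to matter.

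First let $A$ be a fixed smooth real field of compact support, and let $|e|\leq e_0$, with $e_0$ arbitrary. Put $B=1+\|A\|_{C^s}$, where $s\geq1$ is as large as the estimate at hand requires. The constants $C$, $c$ and $\lambda$ below do not depend on $A$.

Take a unit vector $\psi$ in the Sobolev space $W^{1,2}$, and put $\varepsilon=\|M\psi\|$. Since $\|U\|\leq1$, we have $\|\slashed D\psi\|\leq\varepsilon+m$. The identity $\slashed D^2=-H+\frac{ie}2\gamma_\mu\gamma_\nu F_{\mu\nu}$ then gives $(\psi,H\psi)\leq(\varepsilon+m)^2+cB$. The operator $\slashed D$ is anti-Hermitian, so Jensen's inequality for the spectral measure of $H$ yields
\be
\varepsilon\geq{\rm Re}\,(\psi,M\psi)=m\,(\psi,e^{-bH}\psi)\geq m\exp\left[-b(\varepsilon+m)^2-bcB\right].
\ee
Whether $\varepsilon\leq m$ or not, it follows that $\varepsilon\geq m\exp(-4bm^2-bcB)$. The same holds for $M^\dagger$. Hence $M$ is invertible, and
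\be
\|M^{-1}\|\leq\frac1m\,e^{4bm^2+bcB}\;. \label{gap}
\ee

To control the decay in space we use the Feynman-Kac-It\^o formula \cite{Simon},
\be
(Ug)(x)=\Ex_x\left[e^{ie\Theta}g(\omega_b)\right],\qquad \Theta=\int_0^bA(\omega_t)\cdot d\omega_t+\int_0^b\partial\cdot A(\omega_t)\,dt\;. \label{FKI}
\ee
Here $\omega_t$ is the Brownian motion with generator $\partial^2$ started at $x$. The Burkholder-Davis-Gundy inequality \cite{RY} gives $\Ex_x|\Theta|^n\leq CB^n$, and $d=\sup_{t\leq b}|\omega_t-x|$ has finite moments of all orders. If $h_b$ is the free heat kernel, any path functional $X$ satisfies
\be
\left|\Ex_x[Xg(\omega_b)]\right|^2\leq\Ex_x|X|^2\;\,(h_b*|g|^2)(x)\;. \label{CS}
\ee

Let $\|g\|_j=\|\langle x\rangle^jg\|_{L^2}$ for integers $j\geq0$. We have $\langle x\rangle\leq C\langle d\rangle\langle\omega_b\rangle$ and $|\langle x\rangle^j-\langle\omega_b\rangle^j|\leq C\langle d\rangle^j\langle\omega_b\rangle^{j-1}$. Inserting these in (\ref{FKI}), applying (\ref{CS}) and integrating over $x$, we find
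\be
\|\partial_e^nUg\|_j\leq CB^n\|g\|_j\;,\qquad \big\|[U,\langle x\rangle^j]\,g\big\|_0\leq C\|g\|_{j-1}\;. \label{Uweighted}
\ee
Let $A'$ be a second field which equals $A$ for $|x|\leq R$, and let $B$ bound both. Only the paths which leave this ball contribute to $U'-U$. Their indicator function is at most $CR^{-l}\langle d\rangle^l\langle\omega_b\rangle^l$ for any $l$, so that
\be
\|\partial_e^n(U'-U)g\|_j\leq CB^nR^{-l}\|g\|_{j+l}\;. \label{Udiff}
\ee
The same bound, with one more power of $B$, holds for $M'-M$. For the kernel $\eta(x)=U(x,0)$ we use $(\eta,g)=(Ug)(0)$ and (\ref{CS}) at $x=0$. Since $h_b$ is bounded, duality gives
\be
\|\partial_e^n\eta\|_j\leq CB^n\;,\qquad \|\partial_e^n(\eta'-\eta)\|_j\leq CB^nR^{-l}\;. \label{eta}
\ee

The weights are moved through $M^{-1}$ by a commutator argument of the Combes-Thomas type \cite{CT}. For a weight $v$,
\[
vM^{-1}g=M^{-1}\left(vg+[M,v]M^{-1}g\right).
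\]
We take $v=\langle x\rangle^j/(1+\tau\langle x\rangle^j)$, which is bounded and obeys the commutator estimate in (\ref{Uweighted}) uniformly in $\tau>0$. The same estimate holds for $[\slashed D,v]=\slashed\partial v$. Letting $\tau\to0$ and using (\ref{gap}), induction on $j$ gives $\|M^{-1}g\|_j\leq Ce^{\lambda B}\|g\|_j$.

The propagator in the field $A$ is $\phi(x)=K^{-1}(x,0)=(M^{-1}\eta)(x)$. We have
\[
\partial_eM^{-1}=-M^{-1}(i\slashed A+m\,\partial_eU)M^{-1}\;,\qquad \phi'-\phi=M'^{-1}\left[\eta'-\eta-(M'-M)\phi\right].
\]
The Leibniz rule and (\ref{Uweighted})--(\ref{eta}) then show that, for all $n$, $j$ and $l$,
\be
\|\partial_e^n\phi\|_j\leq Ce^{\lambda B}\;,\qquad \|\partial_e^n(\phi'-\phi)\|_j\leq CR^{-l}e^{\lambda B}\;, \label{main}
\ee
where $C$ and $\lambda$ depend on these indices.

We also need smoothness in $x$. The operator $H-P^2$ is of first order, so the norm of $W^{2r,2}$ is bounded by $CB^N\|(1+H)^rg\|_0$. By the spectral theorem, $(1+H)^re^{-bH/2}$ is bounded uniformly in $A$. Moreover, $\eta$ is $e^{-bH/2}$ applied to the kernel at time $b/2$, which obeys (\ref{eta}). Hence every Sobolev norm of $\eta$ and of $U\phi$ is at most $Ce^{\lambda B}$. The equation
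\[
\slashed\partial\phi=\eta-mU\phi-ie\slashed A\phi
\]
extends this to $\phi$, one derivative at a time. By the interpolation $\|g\|_{W^{r,2}}^2\leq\|g\|_0\|g\|_{W^{2r,2}}$, the second bound in (\ref{main}) with $n=0$ also holds in every Sobolev norm.

We now let $A$ be the Gaussian field. Define $A_R(x)=\chi(x/R)A(x)$, where $\chi$ is smooth, has compact support and equals one on the unit ball. Let $\phi_R$ be the corresponding propagator. For $1\leq R\leq R'\leq2R$, the quantity $B$ for $A_R$ and $A_{R'}$ is at most $C(1+\max_Y\|A\|_{C^s(Y)})$, where $Y$ runs over $O(R^4)$ unit cubes.

Fernique's theorem \cite{Fernique} states that the squared norm of a Gaussian variable in a separable Banach space has a finite exponential moment. In particular $\Ex_A\exp(\lambda\|A\|_{C^s(Y)})$ is finite for every $\lambda$, and by stationarity it is the same for all cubes. Bounding the maximum of the exponentials by their sum, we get
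\be
\Ex_A\,e^{\lambda B}\leq C_\lambda R^4\;. \label{rare}
\ee
The power of $R$ in (\ref{rare}) does not depend on $\lambda$, whereas $l$ in (\ref{main}) is arbitrary. With $l=5$ we obtain
\be
\Ex_A\|\partial_e^n(\phi_{R'}-\phi_R)\|_j\leq C/R\;,
\ee
and likewise for the Sobolev norms. These bounds are summable along $R=1,2,4,\dots$, so the limit
\be
S(x)=\lim_{R\to\infty}\Ex_A\,\phi_R(x) \label{limit}
\ee
exists in all these norms, uniformly for $|e|\leq e_0$. The same comparison shows that it depends neither on $\chi$ nor on the center of the ball, so translation invariance is restored.

A function with finite weighted and Sobolev norms of all orders is a Schwartz function. Since $\|g\|_{L^1}\leq C\|g\|_3$, each derivative of $S(p)$ in $e$ is bounded uniformly in $p$. The symmetry $A\to-A$ makes $S$ even in $e$.

It remains to identify the Taylor coefficients. At $e=0$, the derivatives of $\phi_R$ are multilinear in $A_R$, with the kernels (\ref{open}). The factor $\chi(x/R)$ convolves each photon momentum with an approximate delta function of width $1/R$. By (\ref{open}) and dominated convergence, the averages tend to the graphs of section V without closed loops. Taylor's theorem gives our last result.

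\medskip
\noindent\emph{For $a,b,m>0$, $\xi\geq0$ and every real $e$, the quenched electron propagator (\ref{limit}) exists in infinite volume. It is a Schwartz function of $x$ and of $p$, and it is infinitely differentiable in $e$. If $e^{2j}S_j(p)$ is the sum of the quenched diagrams with $j$ photons, then for every $n$}
\be
\sup_p\Big|S(p)-\sum_{j=0}^ne^{2j}S_j(p)\Big|\leq C_n\,e^{2n+2}\;,\qquad |e|\leq1\;. \label{asym}
\ee

On any bounded set of momenta, (\ref{asym}) shows that $S(p)$ is invertible for small enough $\alpha$. There the exact quenched self-energy is finite, and its asymptotic series begins with (\ref{oneloop}).

\section{Conclusions and perspectives}

The finiteness of the electron self-energy, found in \cite{SAN} for one truncated diagram, holds in the full gauge invariant model at every order. It does not hold diagram by diagram. The exponential divergences cancel along each fermion line, as the factorization (\ref{factor}) shows. The only divergence left is the ordinary one-loop vacuum polarization, which requires the counterterm (\ref{ct}). In the quenched model the propagator exists at every coupling and is finite even at zero separation. At one loop, the gauge vertices change the finite part of the self-energy and lead to the mass shift (\ref{mass}).

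Apart from the one-loop pole mass, our statements are Euclidean. The free propagator has further poles, given by the other branches of the Lambert function, and we make no claim about unitarity. The closed loops were defined by (\ref{current}), and other regularizations may differ from it by local terms. The proofs also use the operator ordering of (\ref{original}). The symmetrized Lagrangian of \cite{BO,AOV} does not factorize in the same way and is not covered.

The nonperturbative construction does not include the fermion determinant. Its growth at strong fields is an obstacle already in ordinary QED \cite{Fry}, and it is the natural next problem for the present model.

\end{document}
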